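\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Blow-up rate for fractional wave equations]{On the blow-up rate of solutions of semilinear fractional wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be an arbitrary open subset of $\R^d$ and let $\mathcal A$ be a symmetric elliptic operator with bounded measurable coefficients. We study the Dirichlet problem for $\partial_t^\alpha u+\mathcal Au=|u|^{p-1}u$, with a Caputo derivative of order $1<\alpha<2$, in the whole Sobolev subcritical range $(d-2)p<d+2$. We prove that if a solution blows up at time $T$, then $\norm{u(t)}_{L^\infty(\Omega)}$ is comparable to $(T-t)^{-\alpha/(p-1)}$ near $T$. No sign or symmetry is assumed, and the constants depend neither on the solution nor on $\Omega$. The rate follows from a scale invariant a priori estimate, which also yields bounds for global solutions and the continuity of the blow-up time. We show that this estimate fails for every critical or supercritical exponent.
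\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Let $\Omega$ be a nonempty open subset of $\R^d$, $d\geq1$, possibly unbounded. Let $\mathcal Au=-\operatorname{div}(a(x)\nabla u)$, where $a$ is a measurable field of real symmetric matrices such that, for some $\Lambda\geq1$,
\[
\Lambda^{-1}|\xi|^2\leq a(x)\xi\cdot\xi\leq\Lambda|\xi|^2,\quad x\in\Omega,\ \xi\in\R^d.
\]
Given $1<\alpha<2$ and $p>1$, we put $f(u)=|u|^{p-1}u$ and study real valued solutions of
\begin{equation}\label{eq}
\left\{\begin{aligned}
&\partial_t^\alpha u+\mathcal Au=f(u)&&\text{in }(0,T)\times\Omega,\\
&u=0&&\text{on }(0,T)\times\partial\Omega,\\
&u(0)=u_0,\quad \partial_tu(0)=u_1&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
Here $\partial_t^\alpha u(t)=\frac1{\Gamma(2-\alpha)}\int_0^t(t-s)^{1-\alpha}\partial_s^2u(s)\,ds$ is the Caputo derivative. For $\lambda>0$, the transformation
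\begin{equation}\label{scal}
u(t,x)\longmapsto\lambda^{\frac\alpha{p-1}}u(\lambda t,\lambda^{\frac\alpha2}x)
\end{equation}
maps \eqref{eq} to a problem of the same form with the same $\Lambda$. This suggests that a solution which blows up at time $T$ has size $(T-t)^{-\alpha/(p-1)}$. We prove that this is so for every blow-up solution when
\begin{equation}\label{sub}
(d-2)p<d+2.
\end{equation}

\subsection{Physical motivations and known results}
The operator $\partial_t^\alpha+\mathcal A$ describes waves in viscoelastic media with a power law memory, as well as superdiffusion (see \cite{P}). The term $f(u)$ represents a self-amplifying source. Local solutions of \eqref{eq} were constructed by Kian and Yamamoto \cite{KY}, and further well-posedness results are in \cite{AGKW,CCA}. Critical exponents for global existence with small data, and nonexistence results for the source $|u|^p$, are due to D'Abbicco, Ebert and Picon \cite{DEP} and to Zhang and Li \cite{ZL}. Two-sided blow-up rates are available for ordinary fractional differential equations, see for instance \cite{ODE}. We know of no earlier upper bound on the blow-up rate of general solutions of \eqref{eq}, for any $d$ and $p$.

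At the two integer orders the question has a long history. For the heat equation, Giga and Kohn \cite{GK} obtained the rate in convex domains under \eqref{sub} for nonnegative solutions, and in a smaller range of $p$ without the sign condition. Giga, Matsui and Sasayama \cite{GMS1,GMS2} reached \eqref{sub} for sign-changing solutions. Convexity was removed by Quittner \cite{Q2} for nonnegative solutions, and by Miura, Takahashi and Zhanpeisov \cite{MTZ} in general. For the wave equation, Merle and Zaag \cite{MZ1,MZ2} determined the rate in local energy norms when $(d-1)p\leq d+3$. Weaker or conditional bounds in the rest of the range \eqref{sub} are given in \cite{HZ,Ka,KSV}.

These results rely on monotone or almost monotone functionals in similarity variables, built on the Gaussian or on the light cone. Neither construction is available for $1<\alpha<2$. Moreover, \eqref{eq} has no comparison principle and no finite speed of propagation, and because of the memory it cannot be restarted from its state at a positive time.

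\subsection{Main results}
We write $\norm\cdot_r$ for the norm of $L^r(\Omega)$. Let $A\geq0$ be the selfadjoint operator in $L^2(\Omega)$ associated with the form $\int_\Omega a\nabla u\cdot\nabla v$ on $H^1_0(\Omega)$. With the Mittag-Leffler functions $E_{\alpha,\nu}(z)=\sum_{k\geq0}z^k/\Gamma(\alpha k+\nu)$, put
\[
S_1(t)=E_{\alpha,1}(-t^\alpha A),\quad S_2(t)=tE_{\alpha,2}(-t^\alpha A),\quad S_3(t)=t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha A).
\]
As in \cite{KY}, the weak solution of the linear problem, with a source $g$ in place of $f(u)$, is
\begin{equation}\label{duh}
u(t)=S_1(t)u_0+S_2(t)u_1+\int_0^tS_3(t-s)g(s)\,ds.
\end{equation}
The initial data of \eqref{eq} are always taken in
\[
X=\big(H^1_0(\Omega)\cap L^\infty(\Omega)\big)\times\big(L^2(\Omega)\cap L^\infty(\Omega)\big).
\]

\begin{defn}
A solution of \eqref{eq} on $[0,T)$ is a function $u\in\mathcal C([0,T);L^2(\Omega))$ such that $M(t):=\sup_{0\leq s\leq t}\norm{u(s)}_\infty$ is finite for $t<T$ and \eqref{duh} holds with $g=f(u)$. Solutions on compact intervals are defined in the same way.
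\end{defn}

By Lemma \ref{local} below, there is a unique maximal solution. From now on $T=T(u_0,u_1)\in(0,\infty]$ is its existence time. Our first result is the blow-up rate.

\begin{thm}\label{rate}
Assume \eqref{sub}. There are $c,C>0$, depending only on $d,\alpha,p,\Lambda$, such that every solution of \eqref{eq} with $T<\infty$ satisfies
\[
c\,(T-t)^{-\frac\alpha{p-1}}\leq\norm{u(t)}_\infty\leq C\,(T-t)^{-\frac\alpha{p-1}}
\]
for all $t<T$ sufficiently close to $T$.
\end{thm}

Both inequalities come from an estimate valid at all times. Set
\[
\mathcal N(t)=\norm{\nabla u_0}_2^2+t^{2-\alpha}\norm{u_1}_2^2,\qquad
\mathcal B(t)=\norm{u_0}_\infty+\norm{u_1}_\infty^{\frac\alpha{\alpha+p-1}}+\mathcal N(t)^{\frac2{d+2-(d-2)p}}.
\]

\begin{thm}\label{apriori}
Assume \eqref{sub}. There is $C=C(d,\alpha,p,\Lambda)$ such that every solution of \eqref{eq} satisfies
\begin{equation}\label{main}
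M(t)\leq C\Big(\min\big\{(T-t)^{-\frac\alpha{p-1}},\norm{u(t)}_\infty\big\}+\mathcal B(t)\Big),\quad 0<t<T,
\end{equation}
where the minimum is zero if $T=\infty$.
\end{thm}

The second entry of the minimum says that a solution which has become much larger than its data cannot become small again, although solutions of \eqref{eq} may oscillate. This is why the lower bound of Theorem \ref{rate} holds for $\norm{u(t)}_\infty$, and not only for $M(t)$.

\begin{cor}\label{cont}
Assume \eqref{sub}. Every global solution satisfies $\norm{u(t)}_\infty\leq C\mathcal B(t)$. In particular, it is bounded if $u_1=0$. Moreover, the map $T:X\to(0,\infty]$ is continuous.
\end{cor}

The next statement, a counterpart of Levine's criterion \cite{L}, provides many solutions to which Theorem \ref{rate} applies.

\begin{thm}\label{blow}
Assume that \eqref{sub} holds or that $\Omega$ has finite measure.
\begin{enumerate}
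\item If $\frac12\int_\Omega a\nabla u_0\cdot\nabla u_0<\frac1{p+1}\int_\Omega|u_0|^{p+1}$, then $T(u_0,0)<\infty$.
\item If $u_0\neq0$, then $T(\lambda u_0,\lambda u_1)\to0$ as $\lambda\to\infty$.
\end{enumerate}
\end{thm}

Finally, condition \eqref{sub} is optimal in Theorem \ref{apriori}.

\begin{thm}\label{sharp}
Let $d\geq3$ and $(d-2)p\geq d+2$. Let $\Omega$ be a ball, $\mathcal A=-\Delta$ and $0\neq\varphi\in\mathcal C_0^\infty(\Omega)$. Denote by $u_\lambda$ the solution with data $(\lambda\varphi,0)$. There is $\lambda_*\in(0,\infty)$ such that, for $0\leq\lambda<\lambda_*$, $u_\lambda$ is global and tends to zero in $L^\infty(\Omega)$, while
\[
\sup_{0\leq\lambda<\lambda_*}\ \sup_{t>0}\norm{u_\lambda(t)}_\infty=\infty.
\]
\end{thm}

Theorem \ref{sharp} does not decide whether other blow-up rates occur when \eqref{sub} fails. Also, our constants are not uniform as $\alpha\to1$ or $\alpha\to2$.

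The core of the paper is Proposition \ref{key}, which takes the place of a monotonicity formula. We test the equation with $\rho\,\partial_tu+\theta(\partial_t\rho)u$, where $\frac1{p+1}<\theta<\frac12$ and $\rho$ is a rational function of the distance to a final time. For this weight the energy flux is absorbed by the dissipation, the energy stored in the memory and the gradient term. The remaining error does not depend on $u$, and it is integrable over $\R^d$ exactly when \eqref{sub} holds.

Several tools are borrowed. We study \eqref{duh} through the Laplace transform and the resolvent of $A$, as in \cite{KY}. The description of the memory by internal variables is the diffusive representation of Staffans \cite{S} and Montseny \cite{Mo}. Combining the multipliers $\partial_tu$ and $u$ is classical \cite{L,GK,MZ1}, and the lower order terms are absorbed as in the test function method \cite{MP}. The idea that a large subcritical solution is almost stationary at its own scale is due to Giga \cite{G}. The continuity of $T$ is deduced from an a priori bound as in \cite{Q1}, and Theorem \ref{sharp} adapts the threshold argument of Ni, Sacks and Tavantzis \cite{NST}.

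\subsection{Outline}
Section 2 contains kernel bounds for the linear equation and the local theory. Section 3 is devoted to the weighted energy estimate. Theorems \ref{rate} and \ref{apriori} and Corollary \ref{cont} are proved in Section 4, and Theorems \ref{blow} and \ref{sharp} in Section 5. Unless otherwise stated, $c$ and $C$ denote positive constants depending only on $d,\alpha,p,\Lambda$. Functions on $\Omega$ are extended by zero.

\section{The linear equation and local solutions}

Let $\Pi_k$ be the spectral projection of $A$ on $[0,k]$. Its range $H_k$ is contained in $H^1_0(\Omega)$, and $A$ is bounded on $H_k$. By summation of the Neumann series, \eqref{duh} holds if and only if, for every $k$,
\begin{equation}\label{volt}
\Pi_ku(t)=\Pi_k(u_0+tu_1)+\frac1{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}\big(\Pi_kg-A\Pi_ku\big)(s)\,ds.
\end{equation}
This relation is unchanged when $(A,g)$ is replaced by $(A+1,g+u)$. Hence, if $\widetilde S_j$ is defined like $S_j$ with $A+1$ in place of $A$, then \eqref{duh} is equivalent to
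\begin{equation}\label{shift}
u(t)=\widetilde S_1(t)u_0+\widetilde S_2(t)u_1+\int_0^t\widetilde S_3(t-s)(u+g)(s)\,ds.
\end{equation}
The advantage of \eqref{shift} is that its memory is integrable.

\begin{lem}\label{kernel}
As operators for the norm $\norm\cdot_\infty$,
\[
\norm{\widetilde S_1(t)}\leq C\min(1,t^{-\alpha}),\qquad\norm{\widetilde S_2(t)}\leq C.
\]
There is a function $G\geq0$ on $(0,\infty)\times\R^d$, depending only on $d,\alpha,\Lambda$, such that
\[
|\widetilde S_3(t)h|\leq G(t,\cdot)*|h|,\qquad\norm{G(t,\cdot)}_{L^1(\R^d)}\leq C\min(t^{\alpha-1},t^{-\alpha-1}).
\]
If $\Omega$ is bounded, the norms of $S_1(t)$ and $S_3(t)$ on $L^\infty(\Omega)$ are at most $C_\Omega\min(1,t^{-\alpha})$ and $C_\Omega\min(t^{\alpha-1},t^{-\alpha-1})$, respectively.
\end{lem}

\begin{proof}
We use the Gaussian bound in complex time \cite[Corollary 3.2.8 and Theorem 3.4.8]{D}: for $|\arg\xi|\leq\vartheta<\pi/2$, the kernel of $e^{-\xi A}$ is bounded in modulus by $C|\xi|^{-d/2}e^{-c|x-y|^2/|\xi|}$, with constants depending only on $d,\Lambda,\vartheta$.

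Fix $\eta\in(\pi/2,\pi/\alpha)$. For $|\arg\zeta|\leq\alpha\eta$, write $(\zeta+1+A)^{-1}$ as the integral of $e^{-\xi(\zeta+1+A)}$ along the ray $\arg\xi=-\frac12\arg\zeta$. This gives
\[
|(\zeta+1+A)^{-1}h|\leq\mathcal R_{|\zeta|}*|h|,\qquad
\mathcal R_r(x)=C\int_0^\infty e^{-c(1+r)s}s^{-\frac d2}e^{-c|x|^2/s}\,ds.
\]
Note that $\mathcal R_r\leq\mathcal R_0$ and $\norm{\mathcal R_r}_{L^1(\R^d)}\leq C/(1+r)$.

Let $\mathcal L_t$ consist of the arc $|z|=1/t$, $|\arg z|\leq\eta$, and of the rays $|z|\geq1/t$, $\arg z=\pm\eta$. Inversion of the Laplace transform of the Mittag-Leffler functions \cite[(1.80)]{P} gives
\[
\widetilde S_j(t)=\frac1{2\pi i}\int_{\mathcal L_t}e^{zt}z^{\nu_j}(z^\alpha+1+A)^{-1}dz,\qquad(\nu_1,\nu_2,\nu_3)=(\alpha-1,\alpha-2,0).
\]
Since $\int_{\mathcal L_t}|e^{zt}||z|^\nu|dz|=C_\nu t^{-\nu-1}$ for real $\nu$, we obtain the bound for $\widetilde S_1$ and $\norm{\widetilde S_2(t)}\leq C\min(t,t^{1-\alpha})$. For $t\leq1$ we take $G(t,\cdot)=\int_{\mathcal L_t}|e^{zt}|\mathcal R_{|z|^\alpha}|dz|$. For $t>1$ we use $\int_{\mathcal L_t}e^{zt}dz=0$ and
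\[
(z^\alpha+1+A)^{-1}-(1+A)^{-1}=-z^\alpha(z^\alpha+1+A)^{-1}(1+A)^{-1},
\]
which allows us to take $G(t,\cdot)=Ct^{-\alpha-1}\mathcal R_0*\mathcal R_0$.

Let $\Omega$ be bounded, and let the constants depend on $\Omega$. Then $A\geq c>0$, and for $|\xi|\geq1$ in the above sector
\[
\norm{e^{-\xi A}}_{L^\infty\to L^\infty}\leq C\norm{e^{-\xi A/2}}_{L^2\to L^\infty}\norm{e^{-\xi A/2}}_{L^2\to L^2}\leq Ce^{-c|\xi|}.
\]
Thus $\norm{(\zeta+A)^{-1}}_{L^\infty\to L^\infty}\leq C/(1+|\zeta|)$, and the same contour estimates apply without the shift.
\end{proof}

\begin{lem}\label{local}
Let $p>1$. Problem \eqref{eq} has a unique maximal solution. If $T<\infty$, then
\begin{equation}\label{low}
M(t)\geq c\,(T-t)^{-\frac\alpha{p-1}}\quad\text{for $t$ close to $T$.}
\end{equation}
If $(u_0^j,u_1^j)\to(u_0,u_1)$ in $X$ and $T'<T$, then the corresponding solutions $u^j$ exist beyond $T'$ for large $j$, and $\sup_{t\leq T'}\norm{u^j(t)-u(t)}_\infty\to0$.
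\end{lem}

\begin{proof}
Uniqueness follows from \eqref{shift} and Gronwall's inequality. Suppose that $u$ is a solution on $[0,t]$, with $t=0$ allowed, and let $L>0$ satisfy $L\geq\max\big(M(t),\norm{u_1}_\infty^{\alpha/(\alpha+p-1)}\big)$. We claim that $u$ extends to $[0,t+cL^{-(p-1)/\alpha}]$.

By \eqref{scal} we may take $L=1$. At all later times, the contribution of the data and of the interval $[0,t]$ to \eqref{shift} is bounded in $L^\infty(\Omega)$ by a constant $C_1$, by Lemma \ref{kernel}. For small $c$, the right-hand side of \eqref{shift} therefore defines a contraction of the closed subset $\{|v|\leq C_1+1\}$ of $\mathcal C([t,t+c];L^2(\Omega))$. This proves the claim, and hence existence and \eqref{low}.

For the last assertion, replace $f$ by a globally Lipschitz function which agrees with $f$ on $[-M(T')-1,M(T')+1]$. The Picard iteration for \eqref{shift} then converges uniformly on $[0,T']$, both in $L^2(\Omega)$ and in $L^\infty(\Omega)$. By Gronwall's inequality, the solutions of the modified problem with data $(u^j_0,u^j_1)$ converge uniformly to $u$. For large $j$ they solve \eqref{eq} on $[0,T']$, and they extend further by the claim.
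\end{proof}

\section{Weighted energy estimates}

Condition \eqref{sub} is not used in this section before Corollary \ref{cyl}. We fix $0<t_*\leq t_1$ and write $\iint$ for the integral over $(0,t_*)\times\Omega$ when no domain is indicated. The measure
\[
dm(\mu)=\frac{\mu^{\alpha-2}\,d\mu}{\Gamma(\alpha-1)\Gamma(2-\alpha)}\quad\text{on }(0,\infty)
\]
satisfies $\int e^{-\mu t}dm=t^{1-\alpha}/\Gamma(2-\alpha)$. For $u\in H^1(0,t_*;L^2(\Omega))$, $u_1\in L^2(\Omega)$ and $\mu>0$, define $y_\mu$ and $\psi_\mu$ by
\begin{equation}\label{int}
\begin{aligned}
y_\mu(t)&=u_t(t)-u_1-\mu\int_0^te^{-\mu(t-s)}(u_t(s)-u_1)\,ds,\\
u_t&=y_\mu+\psi_\mu+\mathbf 1_{\{\mu<1/t_1\}}u_1.
\end{aligned}
\end{equation}
We shall use the nonnegative functions of $(t,x)$
\[
D=\int y_\mu^2\,dm,\quad K=\frac12\int\frac{\psi_\mu^2}\mu\,dm,\quad R=m\big((0,1/t_1)\big)u_1^2,\quad q=a\nabla u\cdot\nabla u.
\]
Here $D$ is the dissipation and $K$ is the energy stored in the memory. Observe that $D$ does not depend on $t_1$. From \eqref{int} we get $\partial_t\psi_\mu=\mu y_\mu$ and $\psi_\mu(0)=\mathbf 1_{\{\mu\geq1/t_1\}}u_1$. In particular,
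\begin{equation}\label{init}
K(0)=Ct_1^{2-\alpha}u_1^2,\qquad R=Ct_1^{1-\alpha}u_1^2.
\end{equation}
Squaring the second identity in \eqref{int} and integrating over $0<\mu<1/h$ with respect to $m$, we find that, at almost every $(t,x)$,
\begin{equation}\label{vel}
u_t^2\leq Ch^{\alpha-2}\big(h(D+R)+K\big)\quad\text{for all }h>0.
\end{equation}

We call the function \eqref{duh} \emph{regular} if $u_0,u_1\in H_k$ and $g\in\mathcal C^1([0,t_*];H_k)$ for some $k$. In that case \eqref{volt} shows that $u\in\mathcal C^1([0,t_*];H_k)\cap W^{2,1}(0,t_*;H_k)$, that $\norm{u_{tt}}_2=O(t^{\alpha-2})$, and that $\partial_t^\alpha u+Au=g$. Then $y_\mu(t)=\int_0^te^{-\mu(t-s)}u_{tt}(s)\,ds$, so that
\[
\partial_t^\alpha u=\int y_\mu\,dm,\qquad\norm{y_\mu(t)}_2=O\Big(\min\Big(1,\frac{t^{\alpha-2}}\mu\Big)\Big),\qquad\norm{\psi_\mu(t)}_2=O(\min(\mu,1)).
\]
These bounds justify the differentiations under the integral sign below. Since $K_t=\int\psi_\mu y_\mu\,dm$, a regular solution satisfies
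\begin{equation}\label{diss}
u_t\,\partial_t^\alpha u=K_t+D+u_1\int_{\mu<1/t_1}y_\mu\,dm\geq K_t+\frac12D-\frac12R.
\end{equation}

\begin{lem}\label{approx}
Let $u_0\in H^1_0(\Omega)$, $u_1\in L^2(\Omega)$, $g\in L^2((0,t_*)\times\Omega)$, and let $u$ be given by \eqref{duh}. There are regular solutions $u^j$ whose data and sources converge in these spaces, and such that
\begin{gather*}
u^j\to u\ \text{ in }\mathcal C([0,t_*];H^1_0(\Omega))\cap H^1(0,t_*;L^2(\Omega)),\\
\sqrt{D^j}\to\sqrt D\ \text{ in }L^2((0,t_*)\times\Omega),\qquad\sqrt{K^j}\to\sqrt K\ \text{ in }\mathcal C([0,t_*];L^2(\Omega)).
\end{gather*}
Moreover, for $t\leq t_*$,
\begin{equation}\label{glob}
\Big[\int_\Omega\Big(K+\frac q2\Big)\Big]_0^t+\frac12\int_0^t\!\!\int_\Omega D\leq\int_0^t\!\!\int_\Omega\Big(gu_t+\frac R2\Big).
\end{equation}
\end{lem}

\begin{proof}
For regular solutions, \eqref{glob} follows from \eqref{diss} after multiplying the equation by $u_t$. By \eqref{vel} with $h=1$, we have $gu_t\leq\frac14(D+R+K)+Cg^2$. Gronwall's inequality then gives
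\[
\sup_{t\leq t_*}\int_\Omega(K+q)+\iint(D+u_t^2)\leq C(t_1)\Big(\norm{\nabla u_0}_2^2+\norm{u_1}_2^2+\iint g^2\Big).
\]
Regular data and sources are dense. Applied to differences, this estimate shows that $u^j$ is a Cauchy sequence in the stated spaces. It also shows that $y^j$ and $\psi^j$ are Cauchy sequences in $L^2(dt\,dx\,dm)$ and $\mathcal C([0,t_*];L^2(\mu^{-1}dx\,dm))$, respectively. The limits are identified by \eqref{duh} and \eqref{int}, and \eqref{glob} passes to the limit.
\end{proof}

We now introduce the weight. Put
\[
\beta=\frac{\alpha(p+1)}{p-1},\qquad N=2+\beta+\frac\alpha{2-\alpha},\qquad F(u)=\frac{|u|^{p+1}}{p+1}.
\]
For $x_0\in\R^d$, $\ell>0$ and $0<\delta\leq1$, set
\[
\tau=t_1-t,\qquad w(x)=\ell+(\delta|x-x_0|)^{\frac2\alpha},\qquad\rho=\frac{\tau^N}{\tau^N+w^N},\qquad\sigma=-\rho_t=\frac N\tau\rho(1-\rho).
\]

\begin{prop}\label{key}
Let $p>1$. There is $\delta=\delta(\alpha,p,\Lambda)$ with the following property. If $u$ solves \eqref{eq}, $0<t_*\leq t_1$ and $t_*<T$, then for all $x_0$ and $\ell$,
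\begin{equation}\label{keyest}
c\iint\Big(\rho D+\sigma\big(K+q+|u|^{p+1}\big)\Big)\leq\mathcal E+C\int_\Omega w^{-\beta}+C\int_\Omega\rho(t_*)|u(t_*)|^{p+1},
\end{equation}
where
\[
\mathcal E=\int_\Omega\rho(0)\Big(\frac12a\nabla u_0\cdot\nabla u_0-F(u_0)+Ct_1^{2-\alpha}u_1^2+Ct_1^{1-\alpha}|u_0u_1|\Big).
\]
\end{prop}

\begin{proof}
We may assume $t_*<t_1$, since the case $t_*=t_1$ follows by a limit. Until $\delta$ is fixed, we write $C_\delta$ for constants which depend on it.

\textbf{First step: properties of the weight.} We have $\rho=\Phi(s)$ with $s=\tau/w$ and $\Phi(s)=s^N/(1+s^N)$. Hence $\sigma=\Phi'(s)/w$ and $\nabla\rho=-\sigma s\nabla w$. Also $|\nabla w|\leq2\delta w^{1-\alpha/2}$ and $|s\,\partial_s\log(\Phi(1-\Phi))|\leq N$. Therefore
\begin{equation}\label{w1}
|\nabla\rho|\leq2\delta\sigma\tau w^{-\frac\alpha2},\qquad|\nabla\sigma|\leq2N\sigma w^{-\frac\alpha2},\qquad|\sigma_t|\leq(N+1)\frac\sigma\tau.
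\end{equation}
Since $\tau\sigma=N\rho/(1+s^N)$ and $N>\alpha/(2-\alpha)$,
\begin{equation}\label{w2}
\sigma h\leq N\rho\quad\text{both for }h=\tau\text{ and for }h=\tau s^{\frac\alpha{2-\alpha}}.
\end{equation}
Since $N>\beta$, we have $\Phi(s)\leq s^\beta$ and $\int_0^\infty\Phi'(s)(1+s^{-\beta})\,ds<\infty$. Thus
\begin{equation}\label{w3}
\rho\,\tau^{-\beta}\leq w^{-\beta},\qquad\int_0^{t_1}\sigma(\tau^{-\beta}+w^{-\beta})\,dt\leq Cw^{-\beta}.
\end{equation}

\textbf{Second step: two multipliers.} Let $u$ first be a regular solution of the linear problem. Multiplying the equation by $\rho u_t$ and using \eqref{diss}, we obtain
\begin{equation}\label{en}
\Big[\int_\Omega\rho\Big(K+\frac q2\Big)\Big]_0^{t_*}+\iint\Big(\frac{\rho D}2+\sigma K+\frac{\sigma q}2\Big)\leq\iint\Big(\rho gu_t+\frac{\rho R}2-u_t\,a\nabla u\cdot\nabla\rho\Big).
\end{equation}
Next let $\omega=1/(\delta\tau)$, so that $\omega_t=\omega/\tau$, and define
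\[
P=\int\frac{\psi_\mu}{\mu+\omega}\,dm,\qquad Z=\int\frac{\omega y_\mu}{\mu+\omega}\,dm+\frac\omega\tau\int\frac{\psi_\mu}{(\mu+\omega)^2}\,dm.
\]
As $\partial_t\psi_\mu=\mu y_\mu$, we have $\partial_t^\alpha u=P_t+Z$. Because $1<\alpha<2$,
\[
\int\frac\mu{(\mu+\omega)^2}\,dm=C\omega^{\alpha-2},\qquad\int\frac{\omega^2}{(\mu+\omega)^2}\,dm=C\omega^{\alpha-1},
\]
and the Cauchy--Schwarz inequality gives
\begin{equation}\label{PZ}
|P|\leq C(\delta\tau)^{1-\frac\alpha2}K^{\frac12},\qquad|Z|\leq C_\delta\,\tau^{-\frac\alpha2}(\tau D+K)^{\frac12}.
\end{equation}
Multiplying the equation by $\sigma u$, we get
\begin{equation}\label{vir}
\iint\sigma(gu-q)=\Big[\int_\Omega\sigma uP\Big]_0^{t_*}-\iint\sigma u_tP+\iint u\big(a\nabla u\cdot\nabla\sigma+\sigma Z-\sigma_tP\big).
\end{equation}

\textbf{Third step: the error terms.} Let $W=\rho(D+R)+\sigma(K+q)$. For the flux in \eqref{en} we apply \eqref{vel} with $h=\tau s^{\alpha/(2-\alpha)}$. This value is chosen so that $h^{1-\alpha/2}=\tau w^{-\alpha/2}$. By \eqref{w1} and \eqref{w2},
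\[
|u_t\,a\nabla u\cdot\nabla\rho|\leq C\delta\,\sigma q^{\frac12}\big(h(D+R)+K\big)^{\frac12}\leq C\delta W.
\]
By \eqref{vel} with $h=\tau$, together with \eqref{PZ} and \eqref{w2},
\[
|\sigma u_tP|\leq C\delta^{1-\frac\alpha2}\sigma K^{\frac12}\big(\tau(D+R)+K\big)^{\frac12}\leq C\delta^{1-\frac\alpha2}W.
\]
By \eqref{w1}, \eqref{w2} and \eqref{PZ}, the last integrand in \eqref{vir} is bounded in modulus by
\[
C_\delta|u|\,\sigma^{\frac12}\big(\tau^{-\frac\alpha2}+w^{-\frac\alpha2}\big)W^{\frac12}\leq\delta W+C_\delta\,\sigma(\tau^{-\alpha}+w^{-\alpha})u^2.
\]
Finally, $|\sigma uP|\leq C\rho\,\tau^{-\alpha/2}|u|K^{1/2}$.

Fix $\theta\in(\frac1{p+1},\frac12)$ and add $\theta$ times \eqref{vir} to \eqref{en}. The left-hand side contains $\frac12\rho D+\sigma K+(\frac12-\theta)\sigma q$. We fix $\delta$ so small that this absorbs the multiples of $W-\rho R$ on the right. The result is
\begin{equation}\label{lin}
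\begin{aligned}
&c\iint\big(\rho D+\sigma(K+q)\big)+\iint g(\theta\sigma u-\rho u_t)+\Big[\int_\Omega\rho\Big(K+\frac q2\Big)\Big]_0^{t_*}\\
&\qquad\leq C\iint\big(\rho R+\sigma(\tau^{-\alpha}+w^{-\alpha})u^2\big)+C\sum_{t\in\{0,t_*\}}\int_\Omega\rho\,\tau^{-\frac\alpha2}|u|K^{\frac12}.
\end{aligned}
\end{equation}
All the weights are bounded on $[0,t_*]\times\R^d$. By Lemma \ref{approx}, \eqref{lin} therefore extends to the solution of \eqref{eq}, with $g=f(u)$.

\textbf{Fourth step: the nonlinearity.} Since $u$ is bounded and belongs to $H^1(0,t_*;L^2(\Omega))$, the chain rule gives
\[
\iint f(u)(\theta\sigma u-\rho u_t)=\Big(\theta-\frac1{p+1}\Big)\iint\sigma|u|^{p+1}-\Big[\int_\Omega\rho F(u)\Big]_0^{t_*}.
\]
By Young's inequality,
\begin{equation}\label{young}
r^{-\alpha}u^2\leq\varepsilon|u|^{p+1}+C_\varepsilon r^{-\beta},\quad r,\varepsilon>0.
\end{equation}
Hence the term $\sigma(\tau^{-\alpha}+w^{-\alpha})u^2$ in \eqref{lin} is absorbed, with a remainder $C\int_\Omega w^{-\beta}$ by \eqref{w3}. Moved to the right-hand side, the terms at $t=t_*$ are at most
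\[
\int_\Omega\rho\big(F(u)-K+C\tau^{-\frac\alpha2}|u|K^{\frac12}\big)\leq C\int_\Omega\rho\big(|u|^{p+1}+\tau^{-\alpha}u^2\big)\leq C\int_\Omega\big(\rho|u|^{p+1}+w^{-\beta}\big).
\]
By \eqref{init} and $\rho\leq\rho(0)$, the terms at $t=0$ together with $C\iint\rho R$ are at most $\mathcal E$. This proves \eqref{keyest}.
\end{proof}

From now on $\delta$ is fixed. Condition \eqref{sub} says precisely that
\[
\gamma:=\beta-\frac{d\alpha}2=\frac{\alpha\,(d+2-(d-2)p)}{2(p-1)}>0,
\]
and in that case
\begin{equation}\label{wint}
\int_{\R^d}w^{-\beta}dx=C\ell^{-\gamma}.
\end{equation}

\begin{cor}\label{cyl}
Assume \eqref{sub}. Let $0\leq s_0<\bar t<T$, $\ell>0$, $x_0\in\R^d$, and define $K$ with $t_1=s_0+2\ell$. On the cylinder
\[
Q=\big(s_0,\min(s_0+\ell,\bar t)\big)\times\big(\Omega\cap B(x_0,\ell^{\alpha/2})\big)
\]
we have
\[
\iint_Q\Big(D+\frac{K+|u|^{p+1}}\ell\Big)\leq C\Big(\mathcal N(t_1)+\ell^{-\gamma}+\mathbf 1_{\{\bar t<t_1\}}\,\ell^{\frac{d\alpha}2}\norm{u(\bar t)}_\infty^{p+1}\Big).
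\]
\end{cor}

\begin{proof}
Apply Proposition \ref{key} with $t_*=\min(\bar t,t_1)$. On $Q$ both $\tau$ and $w$ lie in $[\ell,2\ell]$, so $\rho\geq c$ and $\sigma\geq c/\ell$. By \eqref{young},
\[
Ct_1^{1-\alpha}|u_0u_1|\leq F(u_0)+C't_1^{2-\alpha}u_1^2+C't_1^{-\beta}.
\]
With \eqref{w3} and \eqref{wint}, this gives $\mathcal E\leq C(\mathcal N(t_1)+\ell^{-\gamma})$. The last term of \eqref{keyest} vanishes if $\bar t\geq t_1$. Otherwise $\rho(\bar t)\leq(2\ell/w)^\beta$, whose integral over $\R^d$ is $C\ell^{d\alpha/2}$.
\end{proof}

\section{The blow-up rate}

\begin{proof}[Proof of Theorem \ref{apriori}]
Under \eqref{scal}, with $t$ and $T$ replaced by $t/\lambda$ and $T/\lambda$, every term of \eqref{main} is multiplied by $\lambda^{\alpha/(p-1)}$. We may therefore assume $M(t)=1$. It suffices to find $\varepsilon=\varepsilon(d,\alpha,p,\Lambda)\in(0,1)$ for which it is impossible to have $\mathcal B(t)\leq\varepsilon$ together with one of the conditions
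\[
\text{(a)}\ \ (T-t)^{-\frac\alpha{p-1}}\leq\varepsilon,\qquad\qquad\text{(b)}\ \ \norm{u(t)}_\infty\leq\varepsilon.
\]
Suppose that $\mathcal B(t)\leq\varepsilon$ and that (a) or (b) holds.

\textbf{First step: concentration in a fixed ball.} Choose $t_0\leq t$ with $\norm{u(t_0)}_\infty>1/2$. Since $|u+f(u)|\leq2|u|$ on $[0,t]$, formula \eqref{shift} and Lemma \ref{kernel} give
\[
|u(t_0,x)|\leq C\varepsilon+2\int_0^{t_0}\!\!\int_\Omega G(t_0-s,x-y)|u(s,y)|\,dy\,ds.
\]
If $C\varepsilon\leq1/4$, the double integral is at least $1/8$ at some point $x_0$. As $G$ is integrable on $(0,\infty)\times\R^d$, there is $r=r(d,\alpha,\Lambda)\geq1$ such that the positive part of $G-r\mathbf 1_{(0,r)\times B(0,r)}$ has integral at most $1/16$. With $B=\Omega\cap B(x_0,r)$, the bound $|u|\leq1$ yields
\[
\int_{\max(0,t_0-r)}^{t_0}\int_B|u|\geq\frac1{16r}.
\]
Consequently there are $c_0=c_0(d,\alpha,\Lambda)>0$ and $s_0\in(0,t)$ such that
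\begin{equation}\label{conc}
t\geq c_0,\qquad\norm{u(s_0)}_{L^2(B)}\geq c_0.
\end{equation}

\textbf{Second step: estimates at two scales.} Let $\ell_2\geq\ell_1\geq r^{2/\alpha}$ be constants to be chosen. Put $\bar t=t+2\ell_2$ in case (a) and $\bar t=t$ in case (b). By \eqref{conc},
\[
\mathcal N(s_0+2\ell_2)\leq(1+2\ell_2/c_0)^{2-\alpha}\mathcal N(t).
\]
Hence, if $\varepsilon$ is small in terms of $\ell_2$, we have
\[
\bar t<T,\qquad\mathcal N(s_0+2\ell_2)\leq\ell_2^{-\gamma},\qquad\ell_2^{\frac{d\alpha}2}\varepsilon^{p+1}\leq\ell_2^{-\gamma}.
\]
In both cases the right-hand side in Corollary \ref{cyl} is then at most $C\ell^{-\gamma}$ for $\ell\in\{\ell_1,\ell_2\}$.

Let $I=[s_0,\min(s_0+\ell_1,\bar t)]$, and define $K$ and $R$ with $t_1=s_0+2\ell_1$. We use the corollary with $\ell=\ell_1$ for $K$ and $|u|^{p+1}$. We use it with $\ell=\ell_2$ for $D$, which does not depend on $t_1$. Since $\iint_{I\times B}R\leq C\mathcal N(t_1)$ by \eqref{init}, we obtain
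\begin{equation}\label{two}
\iint_{I\times B}\big(K+|u|^{p+1}\big)\leq C\ell_1^{1-\gamma},\qquad\iint_{I\times B}(D+R)\leq C\ell_2^{-\gamma},
\end{equation}
where $C$ is independent of $\ell_1$ and $\ell_2$.

\textbf{Third step: conclusion.} There is $s_1\in I$ such that
\[
\norm{u(s_1)}_{L^2(B)}\leq C\ell_1^{-\frac\gamma{p+1}}.
\]
Indeed, if $I$ has length $\ell_1$, this follows from \eqref{two} and H\"older's inequality. Otherwise we are in case (b) and $t\in I$, and we take $s_1=t$, since $\varepsilon^{p+1}\leq\ell_1^{-\gamma}$. On the other hand, \eqref{vel} and \eqref{two} give, for every $h>0$,
\[
\norm{u(s_1)-u(s_0)}_{L^2(B)}^2\leq\ell_1\iint_{I\times B}u_t^2\leq C\big(h^{\alpha-2}\ell_1^{2-\gamma}+h^{\alpha-1}\ell_1\ell_2^{-\gamma}\big).
\]
In view of \eqref{conc},
\[
c_0^2\leq C\Big(\ell_1^{-\frac{2\gamma}{p+1}}+h^{\alpha-2}\ell_1^{2-\gamma}+h^{\alpha-1}\ell_1\ell_2^{-\gamma}\Big).
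\]
Recall that $\gamma>0$ and $\alpha<2$. We choose first $\ell_1$, then $h$, and then $\ell_2$ so large that the right-hand side is less than $c_0^2$. These choices, and the resulting restriction on $\varepsilon$, depend only on $d,\alpha,p,\Lambda$. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
For $t<T<\infty$ we have $\mathcal B(t)\leq\mathcal B(T)<\infty$. By \eqref{main} and \eqref{low}, for $t$ close to $T$,
\[
\norm{u(t)}_\infty\leq C\big((T-t)^{-\frac\alpha{p-1}}+\mathcal B(T)\big),\qquad c\,(T-t)^{-\frac\alpha{p-1}}\leq M(t)\leq C\big(\norm{u(t)}_\infty+\mathcal B(T)\big).
\]
The term $\mathcal B(T)$ is negligible as $t\to T$, and both inequalities follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cont}]
The bound for global solutions is \eqref{main} with $T=\infty$. By Lemma \ref{local}, $T$ is lower semicontinuous. Suppose that $(u_0^j,u_1^j)\to(u_0,u_1)$ in $X$, that $T=T(u_0,u_1)<\infty$, and that $T(u_0^j,u_1^j)\geq T+\eta$ for some $\eta>0$. By \eqref{main}, the solutions $u^j$ are uniformly bounded on $[0,T]\times\Omega$. By Lemma \ref{local}, $u$ is then bounded on $[0,T)\times\Omega$, which contradicts \eqref{low}.
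\end{proof}

\section{Blow-up criteria and optimality of the exponent}

\begin{proof}[Proof of Theorem \ref{blow}]
Under either assumption, $\int_\Omega w^{-\beta}$ is finite and tends to zero as $\ell\to\infty$. For every $t_1<T$, Proposition \ref{key} with $t_*=t_1$ gives
\begin{equation}\label{nec}
0\leq\mathcal E+C\int_\Omega w^{-\beta}.
\end{equation}
Suppose that $u_1=0$ and $T=\infty$. Let $t_1\to\infty$, so that $\rho(0)\uparrow1$, and then let $\ell\to\infty$. We get $\int_\Omega F(u_0)\leq\frac12\int_\Omega a\nabla u_0\cdot\nabla u_0$, which proves (1).

For (2), fix $t_1>0$, $\ell$ and $x_0$. For the data $(\lambda u_0,\lambda u_1)$ we have $\mathcal E=b_1\lambda^2-b_2\lambda^{p+1}$, with $b_1,b_2$ independent of $\lambda$ and $b_2>0$. Thus \eqref{nec} fails for large $\lambda$, and then $T(\lambda u_0,\lambda u_1)\leq t_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
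Let $\mathcal S$ be the set of $\lambda\geq0$ such that $u_\lambda$ is global and $\norm{u_\lambda(t)}_\infty\to0$. It contains $0$, and it is bounded by Theorem \ref{blow}.

\textbf{First step: $\mathcal S$ is open in $[0,\infty)$.} Let $k\in L^1(0,\infty)$ be the bound for the norm of $S_3$ in Lemma \ref{kernel}, and choose $\eta>0$ with $p(2\eta)^{p-1}\int_0^\infty k\leq1/2$. Let $\bar f$ be the composition of $f$ with the projection of $\R$ onto $[-2\eta,2\eta]$. Given $\lambda\in\mathcal S$, take $t_2$ such that $\norm{u_\lambda(t)}_\infty\leq\eta$ for $t\geq t_2$.

As $\lambda'\to\lambda$, the solution $u_{\lambda'}$ exists on $[0,t_2]$ and converges there uniformly to $u_\lambda$. Continue it to a function $v$ on $[0,\infty)$ by solving \eqref{duh} with $g(s)=\bar f(v(s))$ for $s>t_2$. Since $\bar f$ is bounded and Lipschitz, $v$ exists and is bounded. Subtracting the equations for $v$ and $u_\lambda$, we get
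\[
\sup_{t\geq t_2}\norm{v(t)-u_\lambda(t)}_\infty\leq o(1)+\frac12\sup_{t\geq t_2}\norm{v(t)-u_\lambda(t)}_\infty\quad\text{as }\lambda'\to\lambda.
\]
For $\lambda'$ close to $\lambda$ we thus have $|v|\leq2\eta$ after $t_2$, and so $v=u_{\lambda'}$. By \eqref{duh} and Lemma \ref{kernel}, $\limsup_{t\to\infty}\norm{v(t)}_\infty\leq\frac12\limsup_{t\to\infty}\norm{v(t)}_\infty$. Hence $\lambda'\in\mathcal S$.

\textbf{Second step: if $u=u_\lambda$ is global and bounded, then $\lambda\in\mathcal S$.} Here the initial velocity vanishes, so $R=0$ and $K$ does not depend on $t_1$. Since $\int_\Omega F(u(t))$ is bounded, \eqref{glob} gives
\[
\sup_{t>0}\int_\Omega(K+q)+\int_0^\infty\!\!\int_\Omega D<\infty.
\]
Integrate \eqref{vel} over $(t,t+1)\times\Omega$, let $t\to\infty$, and then let $h\to\infty$. This shows that $\int_t^{t+1}\norm{u_t}_2^2\to0$.

Let $t_j\to\infty$. By Rellich's theorem, $u(t_j)\to U$ in $L^2(\Omega)$ along a subsequence, with $U$ bounded. Then also $u(t_j-s)\to U$ for every $s>0$. Since $\int_0^\infty\widetilde S_3(s)\,ds=(A+1)^{-1}$, dominated convergence in \eqref{shift} yields $U=(A+1)^{-1}(U+f(U))$. Thus $U\in H_0^1(\Omega)$ solves $-\Delta U=f(U)$, and $U\in\mathcal C^2(\overline\Omega)$ by elliptic regularity. Pohozaev's identity \cite{Po} gives $U=0$ when $(d-2)p>d+2$. In the critical case it gives $\partial_\nu U=0$ on $\partial\Omega$, and $U=0$ by unique continuation.

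Therefore $\norm{u(t)}_2\to0$. As $u$ is bounded and $G(s,\cdot)\in L^1(\R^d)$, it follows that $G(s,\cdot)*|u(t-s)|\to0$ uniformly for each $s>0$. By \eqref{shift} and dominated convergence, $\norm{u(t)}_\infty\to0$.

\textbf{Third step: the threshold.} By the first step, $[0,\infty)\setminus\mathcal S$ has a smallest element $\lambda_*>0$. If the solutions $u_\lambda$, $\lambda<\lambda_*$, were uniformly bounded, then $u_{\lambda_*}$ would be bounded and global by Lemma \ref{local}. The second step would give $\lambda_*\in\mathcal S$, a contradiction.
\end{proof}

\end{document}
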